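\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J_T}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal initial conditions for semilinear parabolic equations:\\ Sharp range and regularity on the singular arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial data $u_0$ that maximise $\int_\O u(T,\cdot)$, where $\partial_tu-\Delta u=f(u)$, among data of given mass with $0\leq u_0\leq1$. Mazari, Nadin and Toledo Marrero proved that, in dimension one, $f''(u_0)\leq0$ in the interior of the singular arc $\{0<u_0<1\}$. We identify the sharp form of this condition. In every dimension, and with no assumption on the singular arc, we show that $\Lambda_f(u_0)\leq 0$ on it, where $\Lambda_f\geq f''$ measures the failure of Jensen's inequality along the heat flow. Conversely, every value at which $\Lambda_f<0$ is taken by a global maximiser in a suitable domain. We then prove that the part of the singular arc where $\Lambda_f(u_0)\neq0$ is open, and that $u_0$ is smooth there if $f$ is. For $f(u)=u(1-u)(u-\theta)$, the closure of the set of values taken on singular arcs is an interval $[a_*;1]$, and $a_*$ lies strictly between the inflection point of $f$ and the point where $f$ joins its concave envelope.
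\end{abstract}

\section{Introduction}
\subsection{Scope of the article}
This article deals with the optimal control of a reaction-diffusion equation through its initial condition. Optimal data need not saturate the pointwise constraints, and two questions arise on the set where they do not: which values can they take, and how regular are they? Theorems \ref{Th:Main} and \ref{Th:Sharp} address the first question and Theorem \ref{Th:Reg} the second. Theorem \ref{Th:Cubic} applies them to cubic non-linearities.

\paragraph{Motivation}
In population replacement strategies, such as the release of mosquitoes infected with Wolbachia, $u$ is the proportion of the introduced population and $f$ is bistable \cite{DHPV,MNT}. The number of available individuals is fixed, and one chooses where to put them. In this language we determine the lowest non-zero density that an optimal release can use. Second order optimality conditions place it in the zone where $f$ is concave. We shall see that a part of this zone is excluded as well, because there one gains by creating small patterns of large amplitude.

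\subsection{Mathematical setup}
\subsubsection{Statement of the problem}
Throughout, $\O\subset\R^d$, $d\geq1$, is a bounded Lipschitz domain, $T>0$, $m\in(0;|\O|)$, and $f\in\mathscr C^2([0;1])$ satisfies $f(0)\geq0\geq f(1)$. For $u_0$ in
\[\mathcal A:=\Big\{u_0\in L^\infty(\O):\ 0\leq u_0\leq1,\ \int_\O u_0=m\Big\},\]
the weak solution of
\begin{equation}\label{Eq:State}
\partial_tu-\Delta u=f(u)\ \text{ in }(0;T)\times\O,\qquad \partial_\nu u=0\ \text{ on }(0;T)\times\partial\O,\qquad u(0,\cdot)=u_0
\end{equation}
takes its values in $[0;1]$. We consider the problem
\begin{equation}\label{Eq:P}\tag{$\mathbf P_f$}
\max_{u_0\in\mathcal A}\J(u_0),\qquad \J(u_0):=\int_\O u(T,x)\,dx,
\end{equation}
which was studied by Nadin and Toledo Marrero in \cite{NT}. By a \emph{local maximiser} we mean a $u_0\in\mathcal A$ that maximises $\J$ over an $L^1$-neighbourhood of $u_0$ in $\mathcal A$. Solutions of \eqref{Eq:P} are of course local maximisers.

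At a Lebesgue point $x$ of $u_0$, the notation $u_0(x)$ always stands for the Lebesgue value. The \emph{singular arc} of $u_0$ is
\[\omega:=\{x\in\O:\ x\text{ is a Lebesgue point of $u_0$ and }0<u_0(x)<1\}.\]
It differs from $\{0<u_0<1\}$ by a null set. Our starting point is the following result.

\begin{theorem*}[Mazari, Nadin, Toledo Marrero {\cite[Theorem 1]{MNT}}]
If $\O=(0;\pi)$ and $u_0$ solves \eqref{Eq:P}, then $f''(u_0)\leq0$ almost everywhere in the interior of $\{0<u_0<1\}$.
\end{theorem*}

Section 5 of \cite{MNT} asks whether this holds on the whole singular arc and in higher dimensions. It also asks whether almost every point of the singular arc is an interior point, no regularity beyond $L^\infty$ being available for $u_0$.

\subsubsection{Related works}
The closest later work is that of Mazari-Fouquer and Nadin \cite{MN}. They develop a Laplace-type method that localises the second order optimality condition on a merely measurable singular set, in any dimension. Their main theorem, stated for a control acting as a source term and for general costs, is the analogue of the inequality $f''(u_0)\leq0$ a.e.\ in $\omega$. The idea of removing the openness and dimension assumptions from the second order condition is thus theirs. Both \cite{MNT} and \cite{MN} work with the second derivative of the criterion, and reach the same zone of concavity. What is new here is a strictly stronger condition, its sharpness, and the regularity that it implies.

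The optimality of constant data is discussed in \cite{NT} for concave $f$, and in \cite{DHPV} for a quadratic criterion. Advection is added in \cite{AE}. On the whole line, \cite{Nadin} gives first order conditions for the cheapest datum that avoids extinction, and \cite{ADHR} shows that fragmenting the datum can turn extinction into propagation. For the regularity of free boundaries in optimal control we refer to \cite{FMP}. We know of no earlier regularity theorem for the solutions of \eqref{Eq:P} when $f$ is neither convex nor concave.

Our approach is modelled on the vectorial calculus of variations. The condition below plays the role of Morrey's quasiconvexity \cite{Morrey}, whose necessity along a minimiser is due to Meyers \cite{Meyers}. The regularity theorem is a counterpart of the partial regularity theorem of Evans \cite{Evans}, in the local form given by Acerbi and Fusco \cite{AF}. Its proof borrows the blow-up method of Evans and Gariepy \cite{EG} and the reduction to a Liouville theorem used by Simon \cite{Simon}. We use these ideas, but none of these theorems.

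\subsection{Main results of the paper}
We prove:
\begin{itemize}
\item a pointwise necessary condition on the whole singular arc (Theorem \ref{Th:Main});
\item that this condition cannot be improved (Theorem \ref{Th:Sharp});
\item that the singular arc is open, and the maximiser regular, wherever the condition is strict (Theorem \ref{Th:Reg});
\item that for cubic non-linearities the condition is strictly stronger than $f''\leq0$, with explicit bounds that do not depend on the dimension (Theorem \ref{Th:Cubic}).
\end{itemize}

\subsubsection{Characterisation of the singular arc}
Let $\Pi:=(0;\infty)\times\R^d$, let $e^{t\Delta}$ be the heat semigroup of $\R^d$, and set
\[E(a,w):=f(a+w)-f(a)-f'(a)w.\]
For $a\in(0;1)$, let $\mathcal H_a$ be the set of non-zero, compactly supported $h\in L^\infty(\R^d)$ such that $\int h=0$ and $0\leq a+h\leq1$. We define
\begin{equation}\label{Eq:Lambda}
\Lambda_f(a):=\sup_{h\in\mathcal H_a}\frac{2\iint_\Pi E(a,e^{t\Delta}h)}{\iint_\Pi(e^{t\Delta}h)^2}.
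\end{equation}
This function depends only on $f$ and $d$. It is continuous and satisfies $\Lambda_f\geq f''$ (Lemma \ref{Le:Lambda}). The inequality $\Lambda_f(a)\leq0$ is a Jensen inequality integrated along the heat flow:
\[\int_0^\infty\Big(\int_{\R^d}\big(f(a+e^{t\Delta}h)-f(a)\big)\,dx\Big)dt\leq0\qquad\text{for all }h\in\mathcal H_a.\]

\begin{theorem}\label{Th:Main}
Let $u_0$ be a local maximiser. Then, for every $x\in\omega$,
\[f''(u_0(x))\leq\Lambda_f(u_0(x))\leq0.\]
\end{theorem}

To state the converse, fix $d$ and $T$. Let $\mathcal V(f)$ be the closure in $(0;1)$ of the union of the sets $u_0(\omega)$, taken over all $\O$, all $m$ and all solutions $u_0$ of \eqref{Eq:P}.

\begin{theorem}\label{Th:Sharp}
If $\Lambda_f(a)<0$, there is $L_0>0$ such that, for $L<L_0$, $\O=(0;L)^d$ and $m=aL^d$, the constant $a$ is the unique solution of \eqref{Eq:P}. Consequently
\begin{equation}\label{Eq:Sandwich}
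\{\Lambda_f<0\}\subset\mathcal V(f)\subset\{\Lambda_f\leq0\}.
\end{equation}
Moreover, for all but countably many $\lambda\in\R$, the non-linearity $g(u)=f(u)+\lambda u(1-u)$ satisfies $\mathcal V(g)=\{\Lambda_g\leq0\}$.
\end{theorem}

\subsubsection{Regularity on the singular arc}
By Theorem \ref{Th:Main}, $\omega$ is the union of $\{x\in\omega:\Lambda_f(u_0(x))=0\}$ and of
\[\omega_{\rm reg}:=\{x\in\omega:\ \Lambda_f(u_0(x))<0\}.\]

\begin{theorem}\label{Th:Reg}
Let $u_0$ be a local maximiser. Then $\omega_{\rm reg}$ is open and $u_0\in\mathscr C^{\alpha}_{\rm loc}(\omega_{\rm reg})$ for every $\alpha\in(0;1)$. If $f\in\mathscr C^\infty$, then $u_0\in\mathscr C^\infty(\omega_{\rm reg})$.
\end{theorem}

\begin{remark}\label{Re:Cantor}
For general $f$ one cannot replace $\omega_{\rm reg}$ by $\omega$. Let $f\leq0$ be smooth and vanish on $[0;\frac12]$. Then $\J\leq m$ on $\mathcal A$, with equality whenever $u_0\leq\frac12$. If $\mathcal C\subset \O$ is a Cantor set of measure $2m$, then $\frac12\mathds 1_{\mathcal C}$ solves \eqref{Eq:P} and its singular arc has no interior point.
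\end{remark}

\subsubsection{Cubic non-linearities}
Let $f_\theta(u):=u(1-u)(u-\theta)$ with $\theta\in(-1;1)$. This covers the bistable case $\theta>0$ and the non-concave monostable example $\theta=-\frac14$ of \cite{MNT}. In $(0;1)$, one has $f_\theta''(a)\leq 0$ if and only if $a\geq\frac{1+\theta}3$, and $f_\theta$ meets its concave envelope on $[0;1]$ at $a$ if and only if $a\geq\frac{1+\theta}2$. Neither number is the right threshold.

\begin{theorem}\label{Th:Cubic}
The function $\Lambda_{f_\theta}$ has a unique zero $a_*=a_*(\theta,d)$, and $\mathcal V(f_\theta)=[a_*;1)$. Every local maximiser satisfies
\[u_0\in\{0\}\cup[a_*;1]\quad\text{a.e. in }\O,\]
the set $\{x\in\omega:u_0(x)>a_*\}$ is open, and $u_0$ is $\mathscr C^\infty$ on it. Furthermore
\[\frac{1+\theta}3<a_*\leq\frac6{13}(1+\theta)<\frac{1+\theta}2,\qquad\text{and}\qquad a_*\geq\frac5{14}(1+\theta)\ \text{ if }\theta\leq\frac34.\]
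\end{theorem}

\begin{remark}
For the value $\theta=\frac14$ used in the simulations of \cite{MNT}, the inflection point is $\frac5{12}\approx0.417$, whereas $0.446<a_*<0.577$. Note also that no local maximiser is continuous in all of $\O$ when $m<a_*|\O|$, since it must take both the value $0$ and values in $[a_*;1]$.
\end{remark}

\section{Proof of Theorem \ref{Th:Main}}
\subsection{Notations, plan of the proof and preliminary estimates}
We perturb $u_0$ by a function whose amplitude is of order one and whose support is a ball of small radius $r$. As in \cite{MNT,MN}, the effect of the perturbation concentrates near $t=0$. We show that it is governed by the heat equation alone (Proposition \ref{Pr:Exp}), and we then let $r\to0$ at a Lebesgue point.

\paragraph{Notations}
We extend $f$ to a compactly supported $\mathscr C^2$ function on $\R$ and let $M$ bound $|f|$, $|f'|$ and $|f''|$. Then
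\begin{equation}\label{Eq:E}
E(a,w)=\tfrac12\Phi(a,w)w^2,\qquad |E(a,w)-E(a,w')|\leq M(|w|+|w'|)|w-w'|,
\end{equation}
where $\Phi(a,w):=2\int_0^1(1-s)f''(a+sw)\,ds$ is bounded and uniformly continuous on $\R^2$. The space of polynomials of degree at most $\ell$ on $\R^d$ is $\mathcal P_\ell$, and $h\perp\mathcal P_\ell$ means that $\int h\pi=0$ for all $\pi\in\mathcal P_\ell$. We set $\varrho_x(t,y):=|y-x|+\sqrt t$ and $\varrho:=\varrho_0$, and denote the heat kernel by $\Gamma_t$. We shall often use that
\begin{equation}\label{Eq:Kernel}
|D^j\Gamma_t(y)|\leq C_j\,\varrho(t,y)^{-d-j},\qquad \iint_{\{\varrho\geq\rho\}}\varrho^{-\sigma}=C\rho^{d+2-\sigma}\quad(\sigma>d+2).
\end{equation}
The classical $L^q$ and Schauder estimates for the heat equation can be found in \cite[Chapter IV]{LSU}.

\paragraph{An exact formula for the increment}
Given $u_0\in\mathcal A$, the adjoint state $p$ solves
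\[-\partial_tp-\Delta p=f'(u)p,\qquad\partial_\nu p=0,\qquad p(T,\cdot)=1.\]
We have $e^{-MT}\leq p\leq e^{MT}$. This equation is backward in time, so interior estimates hold up to $t=0$. In particular, on compact subsets of $[0;T)\times\O$, $p$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$.

Let $u_0+h\in\mathcal A$ and let $u+w$ be the corresponding solution of \eqref{Eq:State}. Then $\partial_tw-\Delta w=Vw$ for some $V$ with $|V|\leq M$, and $\frac d{dt}\int_\O pw=\int_\O pE(u,w)$. Hence
\begin{equation}\label{Eq:Exact}
\J(u_0+h)-\J(u_0)=\int_\O p(0,\cdot)h+\iint_{(0;T)\times\O}p\,E(u,w).
\end{equation}
The last term is $O(\|h\|_{L^2}^2)$. Using small multiples, of both signs, of bounded functions with zero integral that vanish outside $\{\frac1n<u_0<1-\frac1n\}$, we recover the first order condition of \cite{NT}: if $u_0$ is a local maximiser, then
\begin{equation}\label{Eq:First}
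p(0,\cdot)=c\quad\text{a.e. in }\omega,\text{ for some constant }c>0.
\end{equation}

\paragraph{The heat flow of a localised perturbation}
Let $h$ be bounded and supported in $B_\rho(x)$, with $\int h=0$. Set $N(h):=\|e^{t\Delta}h\|_{L^2(\Pi)}$. By Plancherel's theorem,
\[\sqrt2\,N(h)=\|h\|_{\dot H^{-1}}=\sup\Big\{\int h\psi:\ \psi\in\mathscr C_c^\infty(\R^d),\ \|\nabla\psi\|_{L^2}\leq1\Big\}.\]
We may subtract from $\psi$ its mean over $B_{2\rho}(x)$ and cut it off outside $B_\rho(x)$. The Poincar\'e inequality thus gives, for all smooth $\psi$,
\begin{equation}\label{Eq:Dual}
N(h)\leq C\rho\|h\|_{L^2},\qquad\Big|\int h\psi\Big|\leq CN(h)\|\nabla\psi\|_{L^2(B_{2\rho}(x))}.
\end{equation}
In particular the integrals in \eqref{Eq:Lambda} converge. Assume that $h\perp\mathcal P_\ell$, and apply \eqref{Eq:Dual} to $D^j\Gamma_t(y-\cdot)$ minus its Taylor polynomial of degree $\ell$ at $x$. By \eqref{Eq:Kernel},
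\begin{equation}\label{Eq:Far}
|D^je^{t\Delta}h|\leq CN(h)\,\rho^{\frac d2+\ell}\,\varrho_x^{-d-\ell-1-j}\qquad\text{in }\{\varrho_x\geq4\rho\}.
\end{equation}

\begin{lemma}\label{Le:Lambda}
The function $\Lambda_f$ is continuous on $(0;1)$, and $f''\leq\Lambda_f\leq M$.
\end{lemma}
\begin{proof}
With $H=e^{t\Delta}h$, the quotient in \eqref{Eq:Lambda} is the mean of $\Phi(a,H)$ for the weight $H^2$. It is at most $M$, and it tends to $\Phi(a,0)=f''(a)$ if we replace $h$ by $\tau h$ and let $\tau\to0$. Given $a,b\in(0;1)$, let $\tau:=\min(\frac ba,\frac{1-b}{1-a})$. Then $\tau\mathcal H_a\subset\mathcal H_b$, so that $\Lambda_f(a)-\Lambda_f(b)\leq\sup_{|w|\leq1}|\Phi(a,w)-\Phi(b,\tau w)|$. Exchanging $a$ and $b$, we obtain the continuity.
\end{proof}

\subsection{Asymptotic expansion of the criterion}
Fix $u_0\in\mathcal A$, $x_0\in\O$, and $\xi\in\mathscr C^\infty_c(\O;[0;1])$ equal to $1$ near $x_0$. We set
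\begin{equation}\label{Eq:U}
U:=e^{t\Delta}(\xi u_0),\qquad\text{so that }0\leq U\leq1\text{ in }\Pi.
\end{equation}
Since $(\partial_t-\Delta)(\xi u)=\xi f(u)+u\Delta\xi-2\operatorname{div}(u\nabla\xi)$, Duhamel's formula gives
\begin{equation}\label{Eq:uU}
|\xi u-U|\leq C\sqrt t\qquad\text{in }(0;T)\times\R^d.
\end{equation}
The second part of the next proposition will only be needed in Section \ref{Se:Reg}.

\begin{proposition}\label{Pr:Exp}
Let $x_n\to x_0$ and $\rho_n\to0$. Let $h_n$ be supported in $B_{\rho_n}(x_n)$, with $u_0+h_n\in\mathcal A$. Set $H_n:=e^{t\Delta}h_n$ and $N_n:=N(h_n)$. Then
\begin{equation}\label{Eq:Exp1}
\J(u_0+h_n)-\J(u_0)=\int_\O p(0,\cdot)h_n+p(0,x_n)\iint_\Pi E(U,H_n)+o(N_n^2).
\end{equation}
If moreover $h_n\perp\mathcal P_3$, then $H_n\in L^1(\Pi)$ and
\begin{equation}\label{Eq:Exp2}
\J(u_0+h_n)-\J(u_0)=p(0,x_n)\iint_\Pi\big(f(U+H_n)-f(U)\big)+o(N_n^2)+O\big(\rho_n^{2+\frac d2}N_n\big).
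\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Eq:Far} with $\ell=0$ and \eqref{Eq:Kernel}, for every fixed $\tau>0$,
\begin{equation}\label{Eq:Conc}
\iint_{\{\varrho_{x_0}\geq\tau\}}\big(H_n^2+|\nabla H_n|^2\big)=o(N_n^2).
\end{equation}
Splitting the time integral at $t=\tau^2$, we get $\int_0^T\|H_n(t)\|_{L^2}dt\leq\tau N_n+o(N_n)$. As $\tau$ is arbitrary, this integral is $o(N_n)$.

Let $u+w_n$ be the solution issued from $u_0+h_n$, and let $z_n:=w_n-\xi H_n$. For $n$ large, $z_n(0,\cdot)=0$, $\partial_\nu z_n=0$ and
\[\partial_tz_n-\Delta z_n-V_nz_n=V_n\xi H_n+2\nabla\xi\cdot\nabla H_n+H_n\Delta\xi,\qquad|V_n|\leq M.\]
Since $\nabla\xi$ vanishes near $x_0$, the right-hand side is $o(N_n)$ in $L^1(0,T;L^2(\O))$. The energy estimate gives $\sup_t\|z_n(t)\|_{L^2}=o(N_n)$. Together with \eqref{Eq:Conc}, this shows that $\|w_n-H_n\|_{L^2((0;T)\times\O)}=o(N_n)$. By \eqref{Eq:E},
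\[\iint_{(0;T)\times\O}p\,E(u,w_n)=\frac12\iint_{(0;T)\times\O}p\,\Phi(u,H_n)H_n^2+o(N_n^2).\]
By \eqref{Eq:uU}, the continuity of $p$ and the uniform continuity of $\Phi$, the difference $p\,\Phi(u,H_n)-p(0,x_n)\Phi(U,H_n)$ is uniformly small on $\{\varrho_{x_0}<\tau\}$ when $\tau$ is small and $n$ is large. The rest of $\Pi$ is controlled by \eqref{Eq:Conc}. Thus \eqref{Eq:Exp1} follows from \eqref{Eq:Exact}.

Assume now that $h_n\perp\mathcal P_3$. We use the Cauchy--Schwarz inequality on $\{\varrho_{x_n}<4\rho_n\}$, and \eqref{Eq:Far} with $\ell=3$ elsewhere. This gives $H_n\in L^1(\Pi)$ and
\[\iint_\Pi\varrho_{x_n}|H_n|\leq C\rho_n^{2+\frac d2}N_n.\]
Let $\beta\in\mathscr C_c^\infty([0;T))$ be equal to $1$ near $0$, and set $\Sigma:=-(\partial_t+\Delta)(\beta\xi p)$. This function is bounded on $\Pi$ and equals $f'(u)p$ near $(0,x_0)$. By \eqref{Eq:uU} and the regularity of $p$, we have $|\Sigma-p(0,x_n)f'(U)|\leq C\varrho_{x_n}$ on all of $\Pi$ for $n$ large. Integrating by parts,
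\[\int_\O p(0,\cdot)h_n=\iint_\Pi\Sigma H_n=p(0,x_n)\iint_\Pi f'(U)H_n+O\big(\rho_n^{2+\frac d2}N_n\big).\]
Inserting this in \eqref{Eq:Exp1} yields \eqref{Eq:Exp2}.
\end{proof}

\subsection{Back to the proof}
\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $x_0\in\omega$ and $a:=u_0(x_0)$. As $r\to0$, the uniformly bounded functions $(\xi u_0)(x_0+r\,\cdot)$ converge to $a$ in $L^1_{\rm loc}(\R^d)$. Therefore
\begin{equation}\label{Eq:Leb}
U(r^2s,x_0+ry)\to a\qquad\text{for every }(s,y)\in\Pi.
\end{equation}
Let $h\in\mathcal H_a$ be supported in a ball $B$. We must show that $\iint_\Pi E(a,e^{s\Delta}h)\leq0$. It suffices to do so for $\tau h$, $\tau\in(0;1)$. We may thus assume that $a$ and $a+h$ lie in $[2\sigma;1-2\sigma]$ for some $\sigma>0$. Define
\[A_r:=\{y\in B:\ |u_0(x_0+ry)-a|\leq\sigma\},\qquad k_r:=\Big(h-\fint_{A_r}h\Big)\mathds 1_{A_r},\qquad h_r:=k_r\Big(\frac{\cdot-x_0}r\Big).\]
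Since $|B\setminus A_r|\to0$, we have $\fint_{A_r}h\to0$ and $k_r\to h$ in $L^2$. Hence $u_0+h_r\in\mathcal A$ for $r$ small, and $e^{s\Delta}k_r\to e^{s\Delta}h$ in $L^2(\Pi)$ by \eqref{Eq:Dual}. The function $h_r$ has zero integral and vanishes a.e.\ outside $\omega$, so $\int_\O p(0,\cdot)h_r=0$ by \eqref{Eq:First}. Finally $N(h_r)^2=r^{d+2}N(k_r)^2$. Local maximality and \eqref{Eq:Exp1} give, after a change of variables,
\[0\geq\frac{\J(u_0+h_r)-\J(u_0)}{p(0,x_0)\,r^{d+2}}=\iint_\Pi E\big(U(r^2s,x_0+ry),e^{s\Delta}k_r(y)\big)\,dy\,ds+o(1).\]
By \eqref{Eq:E}, \eqref{Eq:Leb} and dominated convergence, the right-hand side tends to $\iint_\Pi E(a,e^{s\Delta}h)$. Thus $\Lambda_f(a)\leq0$, and Lemma \ref{Le:Lambda} gives the other inequality.
\end{proof}

\section{Proof of Theorem \ref{Th:Sharp}}
We first check that $\Lambda_f$ also controls the heat flow in a cube.

\begin{lemma}\label{Le:Cube}
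Let $\O=(0;L)^d$ and $a\in(0;1)$. Let $h\in L^\infty(\O)$ satisfy $\int_\O h=0$ and $0\leq a+h\leq1$, and let $H$ solve the heat equation in $\O$ with Neumann conditions and initial datum $h$. Then
\[2\int_0^\infty\!\!\int_\O E(a,H)\leq\Lambda_f(a)\int_0^\infty\!\!\int_\O H^2.\]
\end{lemma}
\begin{proof}
We may assume that $h\neq0$ and, by scaling, that $L=\frac12$. Let $\phi$ be the extension of $h$ that is even in each variable and vanishes outside $(-\frac12;\frac12)^d$. Then $\phi\perp\mathcal P_1$, and $H$ is the restriction to $\O$ of the periodic function $\sum_{j\in\mathbb Z^d}e^{t\Delta}\phi(\cdot-j)$. Set
\[h_n:=\sum_{j\in\{1,\dots,n\}^d}\phi(\cdot-j)\in\mathcal H_a.\]
For fixed $t$, the Gaussian decay of $\Gamma_t$ shows that $e^{t\Delta}h_n$ is at $L^1$-distance $O(n^{d-1})$ from the product of this periodic function with the indicator of $(\frac12;n+\frac12)^d$. Hence, for $F=E(a,\cdot)$ and for $F(w)=w^2$,
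\begin{equation}\label{Eq:Per}
n^{-d}\int_{\R^d}F(e^{t\Delta}h_n)\to2^d\int_\O F(H(t,\cdot)).
\end{equation}
As $\phi\perp\mathcal P_1$, Taylor's formula gives $|e^{t\Delta}\phi|\leq Ct^{-1}\Gamma_{2t}$ for $t\geq1$. Thus $\|e^{t\Delta}h_n\|_{L^\infty}\leq Ct^{-1}$ and $\|e^{t\Delta}h_n\|_{L^1}\leq Cn^dt^{-1}$ for $t\geq1$. The left-hand side of \eqref{Eq:Per} is therefore bounded in absolute value by $C\min(1,t^{-2})$, and we may integrate \eqref{Eq:Per} in time. It remains to use $h_n$ in \eqref{Eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sharp}]
For $u_0\equiv a$, the functions $u=u(t)$ and $p=p(t)$ solve ordinary differential equations and do not depend on $L$. Let $a+h\in\mathcal A$ with $h\neq0$, let $H$ be as in Lemma \ref{Le:Cube}, and let $N^2:=\int_0^\infty\!\int_\O H^2$. Below, $o(1)$ tends to $0$ as $L\to0$, uniformly in $h$. The first non-zero Neumann eigenvalue of $\O$ is $\pi^2/L^2$, so
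\[\int_L^\infty\!\!\int_\O H^2\leq e^{-2\pi^2/L}N^2,\qquad\int_0^T\|H(t)\|_{L^2}\,dt\leq\big(\sqrt L+\sqrt T\,e^{-\pi^2/L}\big)N.\]
With the notations of \eqref{Eq:Exact}, $(\partial_t-\Delta-V)(w-H)=VH$, whence $\sup_{t\leq T}\|(w-H)(t)\|_{L^2}=o(1)N$. On the time interval $(0;L)$ we have $u=a+o(1)$ and $p=p(0)+o(1)$. The linear term of \eqref{Eq:Exact} vanishes, and \eqref{Eq:E} and Lemma \ref{Le:Cube} give
\[\J(a+h)-\J(a)=p(0)\int_0^\infty\!\!\int_\O E(a,H)+o(1)N^2\leq\Big(\frac{p(0)}2\Lambda_f(a)+o(1)\Big)N^2.\]
This is negative for $L$ small, which proves the first assertion. With Theorem \ref{Th:Main} and the continuity of $\Lambda_f$, it implies \eqref{Eq:Sandwich}.

For $g(u)=f(u)+\lambda u(1-u)$ we have $\Lambda_g=\Lambda_f-2\lambda$. If $\mathcal V(g)\neq\{\Lambda_g\leq0\}$, then by \eqref{Eq:Sandwich} some zero of $\Lambda_g$ is not in the closure of $\{\Lambda_g<0\}$. In that case $2\lambda$ is the minimum of $\Lambda_f$ over a closed interval with rational endpoints. There are only countably many such numbers.
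\end{proof}

\section{Proof of Theorem \ref{Th:Reg}}\label{Se:Reg}
\subsection{Notations and plan of the proof}
We fix $x_0\in\omega_{\rm reg}$, $a:=u_0(x_0)$ and $\alpha\in(0;1)$, and define $U$ by \eqref{Eq:U}. We measure the oscillation of $u_0$ through its heat flow, by setting $Q_r(x):=(0;r^2)\times B_r(x)$, $Q_r:=Q_r(0)$ and
\[U_{x,r}:=\frac1{|Q_r|}\iint_{Q_r(x)}U,\qquad\mathcal E(x,r):=\Big(\frac1{|Q_r|}\iint_{Q_r(x)}|U-U_{x,r}|^2\Big)^{1/2}.\]
With $c_d:=2^{(d+2)/2}$, we have
\begin{equation}\label{Eq:Dyadic}
\mathcal E(x,r/2)\leq c_d\,\mathcal E(x,r),\qquad|U_{x',r/2}-U_{x,r}|\leq c_d\,\mathcal E(x,r)\quad\text{if }|x-x'|\leq r/2.
\end{equation}
The heart of the proof is the following statement.

\begin{proposition}\label{Pr:Blow}
Let $x_n\to x_0$ and let $r_n,\delta_n>0$ satisfy $\delta_n\to0$, $r_n/\delta_n\to0$ and $b_n:=U_{x_n,r_n}\to a$. If $\mathcal E(x_n,2^jr_n)\leq2^{j\alpha}\delta_n$ for all $n$ and all integers $j\geq0$, then $\mathcal E(x_n,r_n)=o(\delta_n)$.
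\end{proposition}

We prove it by rescaling $U$. The hypothesis $\Lambda_f(a)<0$ prevents the rescaled functions from concentrating at $t=0$, and their limit turns out to be harmonic. H\"older continuity then follows by iteration, and smoothness by a bootstrap.

\subsection{Proof of Proposition \ref{Pr:Blow}}
It is enough to obtain the conclusion along a subsequence of any given subsequence. By Lemma \ref{Le:Lambda} we may assume that $\Lambda_f(b_n)\leq-2\gamma$ for some $\gamma>0$.

\paragraph{Rescaling}
Define
\[g_n(y):=\frac{(\xi u_0)(x_n+r_ny)-b_n}{\delta_n},\qquad G_n:=e^{s\Delta}g_n,\qquad F_n(w):=\frac{E(b_n,\delta_nw)}{\delta_n^2}.\]
Thus $U(r_n^2s,x_n+r_ny)=b_n+\delta_nG_n(s,y)$ and $\iint_{Q_1}G_n=0$. We must show that $G_n\to0$ in $L^2(Q_1)$. We have $F_n(0)=F_n'(0)=0$, $|F_n''|\leq M$, and $F_n(w)\to\frac12f''(a)w^2$ locally uniformly. The hypothesis and \eqref{Eq:Dyadic} give, for $R\geq1$,
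\begin{equation}\label{Eq:Growth}
\iint_{Q_R}G_n^2\leq CR^{d+2+2\alpha},\qquad\text{hence}\qquad\iint_{\Pi\setminus Q_R}|G_n|\,\varrho^{-d-4}\leq CR^{\alpha-2}.
\end{equation}
By interior estimates for the heat equation, along a subsequence $G_n$ converges locally uniformly in $\Pi$, together with its derivatives, to a solution $G$ of the heat equation. The convergence also holds weakly in each $L^2(Q_R)$, and $G$ satisfies \eqref{Eq:Growth}.

We now rescale the maximality of $u_0$. Let $k_n\perp\mathcal P_3$ be supported in a fixed ball, with $K_n:=e^{s\Delta}k_n$ bounded in $L^2(\Pi)$ and
\begin{equation}\label{Eq:Adm}
0\leq b_n+\delta_n(g_n-k_n)\leq1.
\end{equation}
We apply \eqref{Eq:Exp2} to $h_n:=-\delta_nk_n((\cdot-x_n)/r_n)$, for which $N_n\leq C\delta_nr_n^{1+d/2}$, and divide by $\delta_n^2r_n^{d+2}$. Since $\iint_\Pi K_n=0$ and $r_n/\delta_n\to0$, we obtain
\begin{equation}\label{Eq:Max}
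\limsup_{n\to\infty}\iint_\Pi\big(F_n(G_n-K_n)-F_n(G_n)\big)\leq0.
\end{equation}

\paragraph{Construction of a competitor}
We shall replace $g_n$, locally, by a smoothed copy of itself. For fixed $\tau>0$, $G_n(\cdot+\tau,\cdot)\to G(\cdot+\tau,\cdot)$ uniformly on each $\overline{Q_R}$. Also $G(\cdot+\tau,\cdot)\to G$ in $L^2(Q_R)$ as $\tau\to0$. We can therefore choose $\tau_n\to0$ so slowly that, for every $R$,
\begin{equation}\label{Eq:Diag}
G_n(\cdot+\tau_n,\cdot)\to G\ \text{ in }L^2(Q_R),\qquad\delta_n\|G_n(\tau_n,\cdot)\|_{L^\infty(B_R)}\to0.
\end{equation}
Set
\[\varphi_n:=g_n-G_n(\tau_n,\cdot),\qquad W_n:=e^{s\Delta}\varphi_n=G_n-G_n(\cdot+\tau_n,\cdot).\]
The sequence $W_n$ is bounded in each $L^2(Q_R)$ and tends to $0$ locally uniformly in $\Pi$. Along a subsequence, $W_n^2\,dy\,ds$ thus converges weakly to a Radon measure $\mu$ on $\overline\Pi$, carried by $\{0\}\times\R^d$. We regard $\mu$ as a measure on $\R^d$.

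Fix $R\geq1$ and a non-zero $\chi\in\mathscr C_c^\infty(B_R;[0;1])$. The functions $\eta_n(s):=\|W_n(s,\cdot)\|_{L^2(B_R)}$ are bounded in $L^2(0,4R^2)$ and tend to $0$ pointwise. Hence
\[\e_n:=\|\eta_n\|_{L^{3/2}(0,4R^2)}\to0.\]
Let $\beta\in\mathscr C_c^\infty([0;1))$ with $\beta(0)=1$. For every smooth $\psi=\psi(y)$,
\begin{equation}\label{Eq:Weak}
\Big|\int\chi\varphi_n\psi\Big|=\Big|\iint_\Pi W_n\,(\partial_s+\Delta)(\beta\chi\psi)\Big|\leq C\e_n\|\psi\|_{\mathscr C^2(B_R)}.
\end{equation}
As $(\pi,\pi')\mapsto\int\chi\pi\pi'$ is a scalar product on $\mathcal P_3$, there is a unique $\pi_n\in\mathcal P_3$ such that
\[k_n:=\chi(\varphi_n-\pi_n)\perp\mathcal P_3.\]
By \eqref{Eq:Weak}, the coefficients of $\pi_n$ are $O(\e_n)$. We claim that $K_n:=e^{s\Delta}k_n$ satisfies
\begin{equation}\label{Eq:K}
|K_n|\leq C\e_n\,\varrho^{-d-4}\ \text{ in }\Pi\setminus Q_{2R},\qquad\|K_n-\chi W_n\|_{L^2(Q_{2R})}\leq C\e_n.
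\end{equation}
Indeed, $|\int k_n\psi|\leq C\e_n\|\psi\|_{\mathscr C^2(B_R)}$. Taking for $\psi$ the function $\Gamma_s(y-\cdot)$ minus its Taylor polynomial of degree $3$ at $0$, we get the first estimate from \eqref{Eq:Kernel}. Next, $D_n:=\chi W_n-e^{s\Delta}(\chi\varphi_n)$ vanishes at $s=0$ and solves $(\partial_s-\Delta)D_n=W_n\Delta\chi-2\operatorname{div}(W_n\nabla\chi)$. Therefore, for $s<4R^2$,
\[\|D_n(s,\cdot)\|_{L^2}\leq C\int_0^s(s-s')^{-1/2}\eta_n(s')\,ds'.\]
Since $s^{-1/2}\in L^{6/5}(0,4R^2)$, Young's inequality gives $\|D_n\|_{L^2(Q_{2R})}\leq C\e_n$. As $|e^{s\Delta}(\chi\pi_n)|\leq C\e_n$, the second estimate follows. In particular $K_n$ is bounded in $L^2(\Pi)$.

\paragraph{Strong convergence}
Let $d_n:=\delta_n(G_n(\tau_n,\cdot)+\pi_n)$, which tends to $0$ uniformly on $B_R$ by \eqref{Eq:Diag}. We have
\begin{align}
b_n+\delta_n(g_n-k_n)&=(1-\chi)(b_n+\delta_ng_n)+\chi(b_n+d_n),\label{Eq:C1}\\
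b_n+\delta_nk_n&=\chi(b_n+\delta_ng_n)+(1-\chi)b_n-\chi d_n.\label{Eq:C2}
\end{align}
Recall that $0\leq b_n+\delta_ng_n\leq1$ and $b_n\to a\in(0;1)$. By \eqref{Eq:C1}, condition \eqref{Eq:Adm} holds for $n$ large, and so does \eqref{Eq:Max}. By \eqref{Eq:C2}, there are numbers $\lambda_n\to1$ such that $\lambda_n\delta_nk_n\in\mathcal H_{b_n}\cup\{0\}$. The definition of $\Lambda_f(b_n)$ gives $\iint_\Pi F_n(\lambda_nK_n)\leq-\gamma\lambda_n^2\iint_\Pi K_n^2$, and hence, by \eqref{Eq:E},
\begin{equation}\label{Eq:Coer}
\iint_\Pi F_n(K_n)\leq-\gamma\iint_\Pi K_n^2+o(1).
\end{equation}
We combine \eqref{Eq:Max} and \eqref{Eq:Coer} with the inequality $|F_n(v+w)-F_n(v)-F_n(w)|\leq M|v||w|$:
\[\gamma\iint_\Pi K_n^2\leq\iint_\Pi\big(F_n(G_n)-F_n(G_n-K_n)-F_n(K_n)\big)+o(1)\leq M\iint_\Pi|K_n|\,|G_n-K_n|+o(1).\]
By \eqref{Eq:Growth} and \eqref{Eq:K}, the contribution of $\Pi\setminus Q_{2R}$ tends to $0$. In $L^2(Q_{2R})$, \eqref{Eq:Diag} and \eqref{Eq:K} give
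\[K_n=\chi W_n+o(1),\qquad G_n-K_n=(1-\chi)W_n+G+o(1).\]
Moreover $\iint_{Q_{2R}}|W_n||G|\to0$, because $|W_n|$ is bounded in $L^2(Q_{2R})$ and tends to $0$ pointwise. In the limit,
\[\gamma\int\chi^2\,d\mu\leq M\int\chi(1-\chi)\,d\mu.\]
Letting $\chi$ increase to $\mathds 1_{B_R}$, we find $\mu(B_R)=0$. Since $R$ is arbitrary, $\mu=0$. Consequently $G_n\to G$ strongly in every $L^2(Q_R)$, and $K_n\to0$ in $L^2(\Pi)$ for every choice of $R$ and $\chi$.

\paragraph{Identification of the limit}
Let $\psi\in\mathscr C_c^\infty(\R^d)$ and $Z_\psi:=e^{s\Delta}\Delta^2\psi$. Then
\begin{equation}\label{Eq:Z}
|Z_\psi|\leq C_\psi(1+\varrho)^{-d-4},
\end{equation}
where $C_\psi$ is a continuous seminorm on the Schwartz space. This follows by putting the derivatives on $\psi$ for $s\leq1$, and on $\Gamma_s$ for $s\geq1$.

Choose $R$ and $\chi$ so that $\chi=1$ on the support of $\psi$. By \eqref{Eq:C1}, $k_n+\Delta^2\psi$ satisfies \eqref{Eq:Adm} for $n$ large, and it is orthogonal to $\mathcal P_3$. So \eqref{Eq:Max} holds with $K_n+Z_\psi$ in place of $K_n$. On bounded sets we pass to the limit by strong convergence. The tails are uniformly small by \eqref{Eq:E}, \eqref{Eq:Growth}, \eqref{Eq:K} and \eqref{Eq:Z}. We obtain
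\[f''(a)\iint_\Pi\big(Z_\psi^2-2GZ_\psi\big)\leq0.\]
Here $f''(a)\leq\Lambda_f(a)<0$, and $\psi$ can be multiplied by any real number. Therefore $\iint_\Pi GZ_\psi=0$. By \eqref{Eq:Growth} and \eqref{Eq:Z}, this identity extends to all Schwartz functions $\psi$.

Take $\psi=\Gamma_{s_0}(y_0-\cdot)$ with $(s_0,y_0)\in\Pi$. Since each $g_n$ is bounded,
\[\iint_\Pi G_nZ_\psi=\int_0^\infty\Delta^2G_n(2s+s_0,y_0)\,ds=-\frac12\Delta G_n(s_0,y_0).\]
Letting $n\to\infty$ gives $\Delta G=0$, and so $\partial_sG=0$. Thus $G$ is an entire harmonic function of $y$, with $\fint_{B_R}G^2\leq CR^{2\alpha}$ and $\alpha<1$. By Liouville's theorem it is constant, and $\iint_{Q_1}G=0$ forces $G=0$. Hence $G_n\to0$ in $L^2(Q_1)$, which proves Proposition \ref{Pr:Blow}.\qed

\subsection{Back to the proof}
\paragraph{H\"older continuity}
Arguing by contradiction, we deduce from Proposition \ref{Pr:Blow} and \eqref{Eq:Dyadic} that there is $\e\in(0;1)$ with the following property. If
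\begin{equation}\label{Eq:Hyp}
|x-x_0|\leq\e,\quad|U_{x,r}-a|\leq\e,\quad\delta\leq\e,\quad r\leq\e\delta,\quad\mathcal E(x,2^jr)\leq2^{j\alpha}\delta\ \text{ for all }j\geq0,
\end{equation}
then $\mathcal E(x,r/2)\leq2^{-\alpha}\delta$.

Fix $\delta\in(0;\e)$ such that $c_d\delta/(1-2^{-\alpha})\leq\e/2$. We claim that, for $r$ small, \eqref{Eq:Hyp} holds for all $x\in B_r(x_0)$, and even with $|U_{x,r}-a|\leq\e/2$. Indeed $\mathcal E\leq1$, so only finitely many $j$ matter. For these, $Q_{2^jr}(x)\subset Q_{2^{j+1}r}(x_0)$, and the mean of $|U-a|^2$ over the latter set tends to $0$ with $r$ by \eqref{Eq:Leb}.

Fix such an $r$, and let $r_k:=2^{-k}r$ and $\delta_k:=2^{-k\alpha}\delta$. By induction, \eqref{Eq:Hyp} holds for $(x,r_k,\delta_k)$ for all $k\geq0$ and $x\in B_r(x_0)$. The last condition is propagated by the property above, and the second one follows from $|U_{x,r_{k+1}}-U_{x,r_k}|\leq c_d\delta_k$ and the choice of $\delta$.

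Hence $U_{x,r_k}$ has a limit $v(x)$, and $|v(x)-U_{x,r_k}|\leq C\delta_k$. If $x,x'\in B_r(x_0)$ and $|x-x'|\leq r_{k+1}$, then \eqref{Eq:Dyadic} gives $|v(x)-v(x')|\leq C\delta_k$. So $v\in\mathscr C^\alpha(B_r(x_0))$. By the argument leading to \eqref{Eq:Leb}, $v=u_0$ at every Lebesgue point near $x_0$. All points near $x_0$ are therefore Lebesgue points, and they belong to $\omega_{\rm reg}$ since $v$ and $\Lambda_f$ are continuous. This proves the first part of Theorem \ref{Th:Reg}.

\paragraph{Smoothness}
Assume that $f\in\mathscr C^\infty([0;1])$. Then $u$ and $p$ are smooth in $(0;T)\times\O$. In what follows, all estimates are local in $[0;T)\times\omega_{\rm reg}$ and H\"older spaces in $(t,x)$ are parabolic. For every $\alpha<1$ we have $u_0\in\mathscr C^\alpha$, so that $u\in\mathscr C^\alpha$, $|\nabla u|\leq Ct^{(\alpha-1)/2}$ and $p\in\mathscr C^{2+\alpha}$. Consider
\[P:=\Delta p-\partial_tp=2\Delta p+f'(u)p.\]
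By \eqref{Eq:First}, $p(0,\cdot)=c$ in the open set $\omega_{\rm reg}$, so $P(0,\cdot)=cf'(u_0)$ there. Since $f''(u_0)<0$, the function $u_0$ is as regular as $P(0,\cdot)$. Applying $\Delta-\partial_t$ to the adjoint equation gives
\[-\partial_tP-\Delta P=f'(u)P+2f''(u)\nabla u\cdot\nabla p+\big(f'''(u)|\nabla u|^2-f''(u)f(u)\big)p.\]
The right-hand side belongs to $L^q$ for all $q<\infty$. Thus $P\in\mathscr C^{1+\alpha}$ and $u_0\in\mathscr C^{1+\alpha}$. If $u_0\in\mathscr C^{k+\alpha}$ with $k\geq1$, Schauder estimates give $u\in\mathscr C^{k+\alpha}$ and $p\in\mathscr C^{k+2+\alpha}$. The right-hand side is then in $\mathscr C^{k-1+\alpha}$, so $P$ and $u_0$ are in $\mathscr C^{k+1+\alpha}$. By induction $u_0\in\mathscr C^\infty(\omega_{\rm reg})$, and Theorem \ref{Th:Reg} is proved.\qed

\section{Proof of Theorem \ref{Th:Cubic}}
For $f=f_\theta$ we have $E(a,w)=(1+\theta-3a)w^2-w^3$. Therefore
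\begin{equation}\label{Eq:Kappa}
\tfrac12\Lambda_{f_\theta}(a)=1+\theta-3a+\kappa(a),\qquad\kappa(a):=\sup_{h\in\mathcal H_a}\frac{-\iint_\Pi(e^{t\Delta}h)^3}{\iint_\Pi(e^{t\Delta}h)^2}.
\end{equation}

\begin{lemma}\label{Le:Kappa}
The function $a\mapsto\kappa(a)/a$ is non-increasing on $(0;1)$, and
\[\min\Big(\frac a5,\frac{16}{45}(1-a)\Big)\leq\kappa(a)\leq\frac56a.\]
\end{lemma}
\begin{proof}
If $a<b$, then $\frac ab\mathcal H_b\subset\mathcal H_a$, so $\kappa(a)\geq\frac ab\kappa(b)$.

For the lower bound we apply Lemma \ref{Le:Cube} in $(0;\pi)^d$ to $h=-\sigma(\cos x_1+\cos2x_1)$, where $\sigma:=\min(\frac a2,\frac89(1-a))$. This is allowed because $\cos x+\cos2x\in[-\frac98;2]$. Here $H=-\sigma(e^{-t}\cos x_1+e^{-4t}\cos2x_1)$, so that
\[\int_0^\infty\!\!\fint_\O H^2=\frac{\sigma^2}2\int_0^\infty(e^{-2t}+e^{-8t})\,dt=\frac{5\sigma^2}{16},\qquad-\int_0^\infty\!\!\fint_\O H^3=\frac{3\sigma^3}4\int_0^\infty e^{-6t}dt=\frac{\sigma^3}8.\]
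Hence $\kappa(a)\geq\frac25\sigma$.

For the upper bound we use the inequality
\begin{equation}\label{Eq:XY}
5XY-X^2\leq8Y^2-4Y^3\qquad\text{for all }X,Y\leq1.
\end{equation}
If $Y\leq\frac25$, the left-hand side is at most $\frac{25}4Y^2\leq(8-4Y)Y^2$. If $Y\geq\frac25$, it is at most $5Y-1$, and $8Y^2-4Y^3-5Y+1=(1-Y)(2Y-1)^2\geq0$. This proves \eqref{Eq:XY}.

Let $h\in\mathcal H_a$. The functions $X(t,x):=-e^{t\Delta}h(x)/a$ and $Y(t,x):=X(2t,x)$ are at most $1$. Let $I_k:=\iint_\Pi X^k$ for $k=2,3$, so that $\iint_\Pi Y^k=\frac12I_k$. The heat semigroup is self-adjoint, so $\int X(t,\cdot)X(2t,\cdot)=\int X(\frac32t,\cdot)^2$ and $\iint_\Pi XY=\frac23I_2$. Integrating \eqref{Eq:XY} over $\Pi$ gives $\frac{10}3I_2-I_2\leq4I_2-2I_3$, that is, $I_3\leq\frac56I_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Cubic}]
By \eqref{Eq:Kappa} and Lemmas \ref{Le:Lambda} and \ref{Le:Kappa}, the function
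\[a\mapsto\frac{\Lambda_{f_\theta}(a)}{2a}=\frac{1+\theta}a-3+\frac{\kappa(a)}a\]
is continuous and strictly decreasing. It is positive at $\frac{1+\theta}3$ and non-positive at $\frac6{13}(1+\theta)<1$. It thus has a unique zero $a_*$, which lies in $(\frac{1+\theta}3;\frac6{13}(1+\theta)]$, and $\{\Lambda_{f_\theta}<0\}=(a_*;1)$. If $\theta\leq\frac34$, the number $a=\frac5{14}(1+\theta)$ is less than $\frac{16}{25}$. Then $\kappa(a)\geq\frac a5$, so $\Lambda_{f_\theta}(a)\geq0$ and $a\leq a_*$. The other assertions follow from Theorems \ref{Th:Main}, \ref{Th:Sharp} and \ref{Th:Reg}.
\end{proof}

\section{Conclusion and open problems}
\subsection{The critical level}
For general $f$, Remark \ref{Re:Cantor} shows that the singular arc can be a Cantor-like set, and Theorem \ref{Th:Reg} shows that this can only happen where $\Lambda_f(u_0)=0$. For the cubic non-linearities, the question of \cite[Section 5.1]{MNT} is thereby reduced to the single level set $\{u_0=a_*\}$. We have not proved that almost every point of this set is interior to $\omega$. Our argument stops there because \eqref{Eq:Coer} is no longer available with $\gamma>0$. Similarly, for an arbitrary $f$ we do not know whether a zero of $\Lambda_f$ that is a local minimum of $\Lambda_f$ must belong to $\mathcal V(f)$.

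\subsection{The value of the threshold}
The number $a_*$ is the solution of $3a-\kappa(a)=1+\theta$, where $\kappa$ depends only on the dimension. We have no closed formula for $\kappa$, and we do not expect the constants of Lemma \ref{Le:Kappa} to be optimal. Any test function in \eqref{Eq:Kappa} gives a rigorous lower bound for $a_*$, so a single numerical study of $\kappa$ would apply to all $\theta$, $\O$, $m$ and $T$.

\end{document}
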